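# Conformal structures on 3-manifolds at the critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cotton tensor makes sense for bounded, possibly discontinuous metrics of class $H^{3/2}$, and the exponent $3/2$ is sharp. We prove that at this regularity it already governs the regularity of the conformal class, on every 3-manifold. We also solve the Yamabe problem on all closed 3-manifolds for $W^{2,q}$ metrics with $q>3/2$.

## 1. Results

Manifolds are smooth, connected, three-dimensional and without boundary. **Function spaces are local unless a domain is shown.** A *metric* is a measurable Riemannian metric with $g,g^{-1}\in L^\infty$. The Schouten tensor, Cotton tensor and conformal Laplacian are
$$P=\mathrm{Ric}-\tfrac14Rg,\qquad \mathrm C_{ijk}=\nabla_kP_{ij}-\nabla_jP_{ik},\qquad L_g=-8\Delta_g+R_g .$$

### Previous results

Avalos, Cogo and Royo Abrego [1] considered a closed orientable $M$ and $g\in W^{k,q}$ with $k\ge2$, $q>3$. They proved that if $\mathrm C_g\in W^{l,q}$ with $0\le l\le k$, then $g$ is conformally diffeomorphic to a $W^{l+3,q}$ metric of constant scalar curvature. Their proof uses their solution [3] of the Yamabe problem for orientable $M$ and $q>3$.

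The best result I know of is their sequel [2]. It obtains the $W^{l+3,q}$ representative for $q>2$ on any closed $M$. It also solves the Yamabe problem for $q>2$, provided that $M$ is orientable and $\mathrm C_g\in L^q$.

Local results for $C^r$ metrics with $r>2$ are due to Liimatainen–Salo [4] and Lassas–Liimatainen [5]. Iwaniec and Martin [7, §2.7] asked for criteria for conformal flatness in low regularity. For dimensions at least four, which are not treated here, see [2, 6].

### New results

Let $L^{p,t}$ denote the Lorentz spaces and put
$$X=\{u:\nabla^2u\in L^{3/2,1}\}\subset C^0\cap H^{3/2}.$$
Throughout, $Y$ denotes either $X$ or a space $W^{m,p}$ with $m\ge2$ an integer, $1<p<\infty$ and $mp>3$. In all cases $Y\subset X$.

A homeomorphism $f\in W^{1,3}$ is *admissible* if, in local coordinates,
$$Df=e^\psi A,\qquad \psi\in W^{1,3},\qquad A,A^{-1}\in W^{1,3}\cap L^\infty .$$
Such maps are locally quasiconformal.

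**Theorem A.** *Let $M$ be any 3-manifold and let $g\in H^{3/2}$ be a metric with $\mathrm C_g\in L^1$. There are an admissible homeomorphism $\Phi:M\to M$, a function $\phi\in W^{1,3}$ and a metric $h\in X$ such that*
$$\Phi^*h=e^{2\phi}g,\qquad \Phi^*\mathrm C_h=\mathrm C_g,$$
*and the following hold.*

1. *For every integer $l\ge0$ and every $1<p<\infty$, we have $h\in W^{l+3,p}$ if and only if $\mathrm C_h\in W^{l,p}$.*
2. *If $\mathrm C_g\in L^p$ with $p>1$, then $h\in W^{3,r}$ for all $r<p$. If $\mathrm C_g=0$, then $h$ is smooth and locally conformally flat.*
3. *Suppose $g\in W^{k,q}$ with $k\ge2$, $1<q<\infty$, $kq>3$, and $\mathrm C_g\in W^{l,q}$ with $0\le l\le k$. Then $\Phi$ is a $W^{k+1,q}$ diffeomorphism, $\phi\in W^{k,q}$, and $h\in W^{l+3,q}$.*
4. *If $M$ is closed, $h$ can also be chosen to have constant scalar curvature.*

Parts 3 and 4 contain the main theorem of [1] and the three-dimensional results of [2] quoted above. Both hypotheses of Theorem A are scale invariant. They allow discontinuous coefficients such as $2+\sin\log\log(1/|x|)$.

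**Theorem B.** *Let $M$ be closed, orientable or not, and let $h\in Y$ be a metric; for example, $h\in W^{2,q}$ with $q>3/2$. Then the Yamabe quotient of $h$ has a positive minimizer $u\in Y$. In particular, $u^4h$ has constant scalar curvature.*

Theorem B makes no assumption on the Cotton tensor. The next statement shows that $g\mapsto\mathrm C_g$ has no continuous extension to any Sobolev class with fewer than $3/2$ derivatives.

**Proposition C.** *There are smooth metrics on $\mathbb T^3$ that converge to a flat metric in $W^{s,p}$ for all $s<3/2$ and $p\le\infty$, but whose Cotton tensors do not tend to zero as distributions.*

The methods of [1, 2] start from harmonic coordinates, which are not available a priori for our metrics. We first improve the Schouten tensor in the given coordinates, using a commutator estimate and an inequality of Bourgain–Brezis type. We then build coordinates from a Coulomb frame, an idea of Hélein and of Martino–Rivière [10]. Here the conformal factor may be unbounded, so the coordinates are only quasiconformal. Theorem B is proved by concentrating test functions at a generic point.

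## 2. Linear tools

A subscript $\varepsilon$ denotes mollification, except in §6. We write $p^*=3p/(3-p)$. The symbol $*$ denotes a product whose coefficients are constants or smooth functions of the metric. We use four standard facts.

**(F1)** Calderón–Zygmund operators are bounded on $L^{p,t}(\mathbb R^3)$ for $1<p<\infty$. The Riesz potential $I_1$ maps $L^{p,t}\to L^{p^*,t}$ for $1<p<3$, and also $L^1\to L^{3/2,\infty}$ and $L^{3,1}\to C^0\cap L^\infty$. We use the corresponding Sobolev and Hölder inequalities. In particular, $W^{1,3/2}\subset L^{3,2}$ and $L^{3,2}\cdot L^{3,2}\subset L^{3/2,1}$. If $\psi\in W^{1,3}$, then $e^{\pm\psi}\in L^s$ for all $s<\infty$, by Trudinger's inequality.

**(F2)** Let a linear operator $K$ have norm less than $1$ on two Banach function spaces $E_0,E_1$. If $w\in E_0$ and $w-Kw\in E_1$, then $w\in E_1$, by the Neumann series.

**(F3)** $Y$ is an algebra, closed under composition with smooth functions. If $f$ is a $C^1$ diffeomorphism with $Df\in Y$, then so is $f^{-1}$, and $f^*$ preserves tensors of class $Y$. When $Y=W^{m,p}$, these pullbacks and multiplication by $Y$ preserve $W^{l,r}$ for $0\le l\le m$ and $1<r\le p$.

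**(F4)** Put $\tilde p=p^*$ if $1<p<3$ and $\tilde p=2p$ if $p\ge3$. Then $\tilde p>3/2$ and $W^{m,p}\subset W^{m-1,\tilde p}$. If $m\ge3$ and $z\in W^{m-1,\tilde p}$, then
$$\partial^{j_1}z\cdots\partial^{j_s}z\in L^p\qquad\text{whenever }1\le j_i\le m-1\text{ and }\textstyle\sum j_i\le m .$$
For $m=3$, use $\partial^2z,(\partial z)^2\in L^{\tilde p}$ and $\partial z\cdot L^{\tilde p}\subset L^p$. For $m\ge4$, apply the Gagliardo–Nirenberg inequality to $\partial z\in L^\infty\cap W^{m-2,\tilde p}$.

Call $A\partial=\sum A^i\partial_i$ *elliptic* if $\sum A^i\xi_i$ is injective for $\xi\ne0$. For rough $u$, $A\partial u$ means $\partial(Au)-(\partial A)u$. A scalar second-order elliptic equation for $z$, together with $\operatorname{curl}\nabla z=0$, is an elliptic system for $\nabla z$.

**Lemma 1.** (a) *Let $\mathcal K$ be a compact set of constant elliptic coefficients and let $1<p<\infty$. There is $\eta>0$ such that, if $A:\mathbb R^3\to\mathcal K$ and $\|\nabla A\|_{3}\le\eta$, then*
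$$\|\nabla w\|_{p,1}\le c(\mathcal K,p)\|A\partial w\|_{p,1}\qquad\text{for all }w\in C_c^\infty(\mathbb R^3).$$

(b) *Let $A$ be continuous and elliptic. Assume either that $\nabla A,b\in L^3$ and $u\in L^2$, or that $\nabla A,b\in L^{3,1}$ and $u\in L^{3/2}$. If $A\partial u+bu=f\in L^{p,t}$ with $1<p<3$, then $\nabla u\in L^{p,t}$. If $b=0$, this holds for all $1<p<\infty$.*

*Proof.* A constant elliptic operator $D$ has the left inverse $T=(D^*D)^{-1}D^*$. Its kernel is homogeneous of degree $-2$, and $\nabla T$ is a Calderón–Zygmund operator.

(a) We use the sharp-function method for VMO coefficients, as in the work of Krylov. Fix $1<r<s<p$ and $\kappa<1/2$. Given a ball $B$, let $A_B\in\mathcal K$ be nearest to the mean of $A$ on $B$, and put $D=A_B\partial$. By the Sobolev–Poincaré inequality, each averaged $L^\sigma(B)$ norm of $A-A_B$, $\sigma<\infty$, is $O(\eta)$.

Split $\nabla w=\nabla T(1_BDw)+v$. Then $D^*Dv=0$ in $B$. So the oscillation of $v$ on $\kappa B$ is at most $c\kappa$ times the mean of $|v|$ on $B$. Estimating the first summand in $L^r$ and using Hölder's inequality gives
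$$(\nabla w)^\#\lesssim(\kappa+\kappa^{-3}\eta)\,M_s(\nabla w)+\kappa^{-3}M_r(A\partial w),$$
where $M_s$ is the $L^s$ maximal function. Apply the Fefferman–Stein inequality, which holds in $L^{p,1}$ by its good-$\lambda$ proof. Choose $\kappa$ and then $\eta$ small, and absorb the first term.

(b) Let $\chi$ be a cutoff supported in $B_r(x_0)$. Let $\beta$ be a standard cutoff in $B_{2r}(x_0)$ that equals $1$ on $B_r(x_0)$. Put $D=A(x_0)\partial$, $a=\beta(A(x_0)-A)$ and $w=\chi u$. Then
$$w=Kw+TF,\qquad Kw=T(a\partial w-\beta bw),\qquad F=\chi f+(A\partial\chi)u .$$
As $r\to0$, $a\to0$ uniformly, and $\nabla a,\beta b\to0$ in $L^3$, respectively $L^{3,1}$. By (F1), $K$ is then a contraction on $L^2(\mathbb R^3)$, respectively $L^{3/2,\infty}(\mathbb R^3)$. For $p<3$ it is also a contraction on $\{w\in L^{p^*,t}(\mathbb R^3):\nabla w\in L^{p,t}(\mathbb R^3)\}$.

By (F2), the claim therefore holds when $p<3$ and $u\in L^{p,t}$. This covers $p<3/2$. For $3/2\le p<3$, that case gives $u\in L^s$ for all $s<3$, so the argument applies again.

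If $b=0$ and $p\ge3$, we now know that $u\in W^{1,s}$ for all $s<3$. Apply (F2), in $L^2$ and $L^{p,t}$, to $\nabla w=\nabla T(a\partial w)+\nabla TF$. ∎

Coefficients given on a ball can be extended to $\mathbb R^3$ by inversion in its boundary. This preserves their range and doubles $\int|\nabla A|^3$.

**Lemma 2.** (a) *Let $a^{ij}\in W^{1,3}\cap L^\infty$ be uniformly positive definite, $b\in L^3$ and $V\in L^{3/2,1}$. Near any point, $a^{ij}\partial_{ij}u+b\cdot\nabla u+Vu=0$ has a positive solution $u\in X$.*

(b) *Let $h\in X$ be a metric and $V,f\in L^{3/2,1}$. Every $W^{1,2}$ solution of $-\Delta_hu+Vu=f$ lies in $X$. If $f=0$, $u\ge0$ and the domain is connected, then $u>0$ or $u\equiv0$.*

(c) *If $h\in Y$ and $\lambda\in\mathbb R$, every $W^{1,2}$ solution of $L_hu=\lambda u^5$ lies in $Y$.*

*Proof.* (a) Let $Z$ be the completion of $C_c^\infty(\mathbb R^3)$ in the norm $\|\nabla^2w\|_{3/2,1}$. This norm controls $\|w\|_\infty+\|\nabla w\|_{3,1}$, and $\Delta:Z\to L^{3/2,1}(\mathbb R^3)$ is an isomorphism.

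Extend $a$ from a small ball $B_r$ by inversion. By Lemma 1(a) and the method of continuity along $(1-t)\delta+ta$, the operator $a^{ij}\partial_{ij}$ is also an isomorphism. Its inverse is bounded independently of small $r$. The perturbation $1_{B_r}(b\cdot\nabla+V)$ has small norm. Solve the perturbed equation for $w\in Z$ with the small right side $-1_{B_r}V$, and take $u=1+w$.

(b) Let $u_0$ be a local positive solution of the homogeneous equation, given by (a). Then $z=u/u_0$ satisfies $-\operatorname{div}_h(u_0^2\nabla z)=u_0f$. Apply Lemma 1(b) to $\nabla z$. Positivity follows from Moser's Harnack inequality.

(c) Since $u\in L^{6,2}$, we have $u^4\in L^{3/2,1}$. So $u\in X$ by (b).

Let $Y=W^{2,p}$. For $p<3$, apply Lemma 1(b) to $\nabla u$. For $p\ge3$, that lemma first gives $\nabla u\in L^s$ for all $s<\infty$, and then its case $b=0$ applies.

Let $Y=W^{m,p}$ with $m\ge3$. By induction on $m$, $u\in W^{m-1,\tilde p}$. Differentiating the equation and using (F4) gives $h^{ij}\partial_{ij}\partial^{m-2}u\in L^p$. Lemma 1(b) finishes the proof. ∎

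For a symmetric tensor $Q$, put $J_{ijk}=(\operatorname{curl}Q)_{ijk}=\partial_kQ_{ij}-\partial_jQ_{ik}$. Summing over $k$,
$$\Delta Q_{ij}=\partial_kJ_{ijk}+\partial_jJ_{kik}+\partial_i\partial_jQ_{kk}.\tag{1}$$
For each $i$, $J_{i\cdot\cdot}$ is a closed 2-form, that is, a divergence-free field.

Hernandez and Spector [8, Theorem 1.1], refining Bourgain–Brezis [9], proved that
$$\|I_1F\|_{3/2,1}\lesssim\|F\|_1\qquad\text{for divergence-free }F\in L^1(\mathbb R^3;\mathbb R^3).$$
Hence, for compactly supported $Q$ with integrable curl,
$$\|Q-\nabla^2\Delta^{-1}Q_{kk}\|_{3/2,1}\lesssim\|\operatorname{curl}Q\|_1.\tag{2}$$

The next lemma is the key step.

**Lemma 3.** *A symmetric tensor $Q$ lies in $L^{3/2,1}$ in each of the following cases.*

(a) *$Q\in H^{-1/2}$, $Q_{kk}=0$, and $\operatorname{curl}Q+bQ\in L^1$ for some coefficients $b\in H^{1/2}$.*

(b) *$Q\in L^{3/2}$, $\operatorname{curl}Q\in L^1$, and $h^{ij}Q_{ij}=0$ for a continuous metric $h$.*

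*Proof.* (a) On $\mathbb R^3$ we have, uniformly in $\varepsilon$,
$$\|(bQ)_\varepsilon-bQ_\varepsilon\|_1\lesssim\|b\|_{H^{1/2}}\|Q\|_{H^{-1/2}}.\tag{3}$$
Indeed, the analogous bound on $L^2\times L^2$ is trivial. On $H^1\times H^{-1}$ it is Friedrichs' lemma, which follows from
$$(b\,\partial v)_\varepsilon(x)-b(x)\,\partial v_\varepsilon(x)=\int\partial\rho_\varepsilon(x-z)\,(b(z)-b(x))\,v(z)\,dz-(v\,\partial b)_\varepsilon(x),$$
where $\rho_\varepsilon$ is the mollifier. Bilinear complex interpolation gives (3).

Choose a ball $B_r$ on which $\|b\|_3$ is small, and cut off $b$ and $Q$ outside $B_{2r}$. Below, $c$ denotes absolute constants and $c'$ denotes constants independent of $\varepsilon,s,t$. Put $J=\operatorname{curl}Q_\varepsilon$ and $N(t)=\|Q_\varepsilon\|_{L^{3/2,1}(B_t)}$. By (3), for $t\le r$,
$$\|J\|_{L^1(B_t)}\le c\|b\|_{L^3(B_r)}N(t)+c'.$$

Let $r/2\le s<t\le r$ and $d=(t-s)/2$. Applying (2) to a cutoff of $Q_\varepsilon$ gives
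$$N(s)\le c\|J\|_{L^1(B_t)}+cd^{-1}\|Q_\varepsilon\|_{L^1(B_{s+d})}.$$

Let $K_d$ be the Newton kernel, smoothly truncated to $B_d$. Then $\Delta K_d=\delta_0-k_d$ with $k_d$ smooth. By scaling, $\|\nabla K_d\|_1\le cd$ and $\|k_d\|_{H^{1/2}}\le cd^{-2}$. Convolving (1) with $K_d$ gives
$$\|Q_\varepsilon\|_{L^1(B_{s+d})}\le cd\,\|J\|_{L^1(B_t)}+c'd^{-2}.$$

Together these estimates give $N(s)\le\frac12N(t)+c'(t-s)^{-3}$. Since $N(r)<\infty$, the standard iteration over radii bounds $N(r/2)$ independently of $\varepsilon$. Let $\varepsilon\to0$.

(b) After a linear change of coordinates, $h(x_0)=\delta$. Let $w=\chi Q$, with $\chi$ supported in a small ball $B$ about $x_0$. Then $w_{kk}=1_B(\delta^{ij}-h^{ij})w_{ij}$, and this coefficient is uniformly small. Apply (2) and (F2), in $L^{3/2}$ and $L^{3/2,1}$. ∎

## 3. Curvature of rough metrics

A function $a\in W^{1,3}\cap L^\infty$ is a multiplier on $L^2$ and $H^1$. By interpolation and duality it is a multiplier on $H^s$ for $|s|\le1$. If $a_n\to a$ in $W^{1,3}$ with a uniform $L^\infty$ bound, these multipliers converge strongly, as one checks on test functions.

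A *weighted metric* is a tensor $\hat g=e^{2\phi}g$, where $g\in W^{1,3}$ is a metric and $\phi\in W^{1,3}$. Its Christoffel symbols $\hat\Gamma$ lie in $L^3$. Its curvature $\Omega=d\hat\Gamma+\hat\Gamma\wedge\hat\Gamma$ and its Schouten tensor $P_{\hat g}=\mathrm{Ric}-\frac14(g^{ab}\mathrm{Ric}_{ab})g$ lie in $H^{-1}$.

These quantities converge when $g$ and $\phi$ are mollified, so two classical identities persist. First, $\Omega$ is a linear expression in $P_{\hat g}$ with coefficients in $W^{1,3}\cap L^\infty$, because the Weyl tensor vanishes. Second, for $\psi\in W^{1,3}$,
$$P_{e^{2\psi}\hat g}=P_{\hat g}-\hat\nabla^2\psi+d\psi\otimes d\psi-\tfrac12|d\psi|_g^2\,g.\tag{4}$$

If $g,\phi\in H^{3/2}$, then $\hat\Gamma\in H^{1/2}$ and $P_{\hat g}\in H^{-1/2}$, since $L^{3/2}\subset H^{-1/2}$. Therefore
$$\mathrm C_{\hat g}=\operatorname{curl}P_{\hat g}+\hat\Gamma*P_{\hat g}\tag{5}$$
is a well-defined distribution. It is continuous under $H^{3/2}$ convergence of $(g,\phi)$ with $g^{\pm1}$ uniformly bounded. By mollification, it is a tensor and
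$$\mathrm C_{e^{2\phi}g}=\mathrm C_g\qquad\text{for }g,\phi\in H^{3/2}.\tag{6}$$
Formula (5) also defines $\mathrm C_{\hat g}$ for any weighted metric with $P_{\hat g}\in L^{3/2}$. The two definitions agree when both apply.

**Lemma 4.** *Admissible maps are closed under composition and inversion, and they pull back weighted metrics to weighted metrics. Let $f$ be admissible. If $P_{\hat g}\in L^{3/2}$, then $P_{f^*\hat g}=f^*P_{\hat g}\in L^{3/2}$. If also $\mathrm C_{\hat g}\in L^1$, then $\mathrm C_{f^*\hat g}=f^*\mathrm C_{\hat g}\in L^1$.*

*Proof.* Quasiconformal maps and their inverses preserve null sets and $W^{1,3}$, and they obey the chain rule and the change of variables formula [7, 12]. They therefore preserve covariant $k$-tensors of class $L^{3/k}$ for $k=1,2,3$. The first assertion follows.

Put $G=Df$. By the chain rule, the Christoffel form of $f^*\hat g$ is, almost everywhere,
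$$\Gamma=G^{-1}dG+G^{-1}(f^*\hat\Gamma)G.\tag{7}$$
If $P_{\hat g}\in L^{3/2}$, then $d\hat\Gamma\in L^{3/2}$. Mollifying $\hat\Gamma$ then shows that $df^*\hat\Gamma=f^*d\hat\Gamma$. Moreover $G^{\pm1}\in W^{1,r}$ for all $r<3$, so the Leibniz rule applies to (7). It gives $d\Gamma+\Gamma\wedge\Gamma=G^{-1}(f^*\Omega)G$. Taking traces proves the claim about $P$.

If $\mathrm C_{\hat g}\in L^1$, then (5) says that
$$\int \mathrm C_{ijk}S^{ijk}=-2\int P_{ij}\nabla_kS^{ijk}\tag{8}$$
for smooth compactly supported tensor densities $S$ that are skew in $j,k$. By mollification, (8) extends to compactly supported $S\in W^{1,3}\cap L^\infty$. This class is preserved by
$$f_*S=\big(|\det G|^{-1}G^{\otimes3}S\big)\circ f^{-1},$$
because the factors $e^{\psi}$ in $G=e^\psi A$ cancel. By (7), $\nabla f_*S=f_*\nabla S$ almost everywhere. Changing variables in (8) proves the last claim. ∎

**Lemma 5.** *Let $h,h'\in Y$ be metrics and let $f$ be admissible with $f^*h'=e^{2\psi}h$. Then $\psi\in Y$, and $f$ is a $C^1$ diffeomorphism with $Df\in Y$.*

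*Proof.* By (F3), it suffices to prove the assertion about $f$. By Lemma 2(a) and (c), we may multiply $h'$ locally by a positive factor in $Y$ so that $R_{h'}=0$.

Taking determinants shows that $\psi\in W^{1,3}$. Lemma 4 and the trace of (4) give $4\Delta_h\psi+2|d\psi|^2=R_h$. Thus $v=e^{\psi/2}\in W^{1,2}$ solves $L_hv=0$. By Lemma 2, $v\in Y$ and $v>0$.

So $f$ is an isometry between two metrics of class $Y$, and in particular it is locally bi-Lipschitz. Following Calabi and Hartman, write (7) for these two metrics as
$$\partial_{ij}f^a=\Gamma^k_{ij}\,\partial_kf^a-(\Gamma'^a_{bc}\circ f)\,\partial_if^b\,\partial_jf^c .$$
This gives $D^2f\in L^{3,1}$, so $f\in C^1$. Differentiating once proves the claim for $Y=X$ and $Y=W^{2,p}$. For $Y=W^{m,p}$ with $m\ge3$, induction gives $Df\in W^{m-1,\tilde p}$. The right side then lies in $W^{m-1,p}$ by (F3). ∎

**Proof of Proposition C.** On $(\mathbb R/2\pi\mathbb Z)^3$, let $g_N$ have the orthonormal coframe
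$$e^{a}(\cos Nz\,dx+\sin Nz\,dy),\qquad e^{-a}(-\sin Nz\,dx+\cos Nz\,dy),\qquad dz,$$
where $a=N^{-3/2}$. Then $\|g_N-\delta\|_{C^j}=O(N^{j-3/2})$, which gives the stated convergence.

The dual frame satisfies $[e_2,e_3]=Ne^{2a}e_1$, $[e_3,e_1]=Ne^{-2a}e_2$ and $[e_1,e_2]=0$. Put $s=N\sinh2a$ and $c=N\cosh2a$. Then
$$\nabla_{e_i}e_j=\mu_i\,e_i\times e_j\quad\text{with }\mu=(-s,s,c),\qquad \mathrm{Ric}=\operatorname{diag}(2sc,-2sc,-2s^2).$$
Since $e_1\wedge e_2=\partial_x\wedge\partial_y$,
$$\mathrm C(\partial_z,\partial_x,\partial_y)=\mathrm C_{312}=s(P_{22}-P_{11})=-4s^2c\longrightarrow-16 .\qquad∎$$

## 4. Normal charts

A *normal chart* for $g$ consists of an admissible homeomorphism $y$ from an open subset of $M$ onto an open subset of $\mathbb R^3$, and a metric $h\in X$ on its image, such that
$$y^*h\text{ is conformal to }g,\qquad y^*\mathrm C_h=\mathrm C_g,\qquad R_h=0,\qquad h^{ab}\Gamma^c_{ab}=0 .$$
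For regular metrics these are the conformal harmonic coordinates of [5].

**Proposition 6.** *If $g\in H^{3/2}$ and $\mathrm C_g\in L^1$, then every point lies in a normal chart.*

*Proof.* We work in a coordinate ball about the point and shrink it as needed.

**Step 1: a conformal gauge with constant coefficients.** Write $\sum_i(P_g)_{ii}=\operatorname{div}F+F_0$ with $F\in L^3$ and $F_0\in L^{3/2}$. By (4), the Euclidean trace of $P_{e^{2\phi}g}$ vanishes exactly when
$$\Delta\phi=\operatorname{div}F+F_0+b\cdot\nabla\phi+q(\nabla\phi,\nabla\phi),$$
for certain $b\in L^3$ and $q\in L^\infty$. Multiply $F,F_0,b,q$ by $1_{B_r}$. For small $r$, (F1) shows that
$$v\mapsto\nabla\Delta^{-1}\big(\operatorname{div}F+F_0+b\cdot v+q(v,v)\big)$$
is a contraction of a small ball in $L^3(\mathbb R^3)$. Its fixed point is a gradient $\nabla\phi$. In $B_r$ we have $\Delta\phi\in H^{-1/2}$, so $\phi\in H^{3/2}$ there. Put $\hat g=e^{2\phi}g$.

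**Step 2: improving the curvature.** By (5), (6) and Lemma 3(a), $P_{\hat g}\in L^{3/2,1}$. Lemma 2(a) provides a positive $u\in X$ with
$$2g^{ij}\hat\nabla_i\hat\nabla_ju=g^{ij}(P_{\hat g})_{ij}\,u.$$
Replace $\phi$ by $\phi+2\log u$. By (4) and (6), we now have
$$P_{\hat g}\in L^{3/2,1},\qquad g^{ij}(P_{\hat g})_{ij}=0,\qquad \mathrm C_{\hat g}=\mathrm C_g.\tag{9}$$

**Step 3: a Coulomb frame.** Let $\theta=g^{1/2}$ and view its rows as 1-forms $\theta^a$. The rows of $G=e^\phi\theta$ form a $\hat g$-orthonormal coframe. Its connection form $\omega=G\hat\Gamma G^{-1}-dG\,G^{-1}$ is skew and lies in $L^3$. As in Lemma 4,
$$d\omega+\omega\wedge\omega=\theta\,\Omega\,\theta^{-1}\in L^{3/2,1}.$$
The curvatures of $\omega_\varepsilon$ converge to this form in $L^{3/2}$, so they are small on a small ball.

Uhlenbeck's theorem [11] states that a smooth $SO(3)$ connection on a ball, with curvature small in $L^{3/2}$, is gauge equivalent to one with $d^*\omega=0$ and uniformly bounded $W^{1,3/2}$ norm. Apply it to $\omega_\varepsilon$. The connections before and after the gauge change are bounded in $L^3$. Hence the gauge transformations are bounded in $W^{1,3}$.

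Take a weak limit $O$, with values in $SO(3)$, and replace $\theta$ by $O\theta$. The new connection form satisfies $d^*\omega=0$ and $\omega\in W^{1,3/2}\subset L^{3,2}$. So $\omega\wedge\omega$ and $d\omega$ lie in $L^{3/2,1}$. It follows that $\nabla\omega\in L^{3/2,1}$ and $\omega\in L^{3,1}$. Since the connection is torsion free,
$$\tau:=d\theta+d\phi\wedge\theta=-\omega\wedge\theta\in L^{3,1}.$$

**Step 4: smooth approximation.** The matrix $\theta$ takes values in a compact subset of $GL^+(3)$. The constants below may depend on this set. Let $\eta>0$ be small. After dilating the coordinates and adding a constant to $\phi$, we may assume that $\phi$ has mean zero on $B_2$ and that
$$\|\nabla\theta\|_3+\|\nabla\phi\|_3+\|\tau\|_{3,1}\le\eta\qquad\text{on }B_2 .$$
Let $\bar\theta$ be the mean of $\theta$. By Poincaré's inequality, $\bar\theta$ and the values of $\theta_\varepsilon$ lie within $O(\eta)$ of the compact set. The inequalities of Sobolev, Trudinger and Jensen give, on $B_1$ and for each $s<\infty$,
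$$\|\theta_\varepsilon-\bar\theta\|_s+\|e^{\pm\phi_\varepsilon}-1\|_s\le c_s\eta .\tag{10}$$

Put $\tau'=d\theta_\varepsilon+d\phi_\varepsilon\wedge\theta_\varepsilon$. Then
$$(\tau'-\tau_\varepsilon)(x)=\int\rho_\varepsilon(x-z)\,d\phi(z)\wedge(\theta_\varepsilon(x)-\theta(z))\,dz .$$
Let $m(x)$ be the mean of $(|\nabla\phi|+|\nabla\theta|)^3$ over $B_\varepsilon(x)$. By Hölder and Poincaré, $|\tau'-\tau_\varepsilon|\lesssim\varepsilon m^{2/3}$. So this difference is $O(\varepsilon\eta^2)$ in $L^{3/2}(B_1)$ and $O(\eta^2/\varepsilon)$ in $L^\infty(B_1)$. Since $\|\cdot\|_{3,1}^2\lesssim\|\cdot\|_{3/2}\|\cdot\|_\infty$, we obtain
$$\|\tau'\|_{L^{3,1}(B_1)}\lesssim\eta\qquad\text{uniformly in }\varepsilon .$$

**Step 5: estimates for harmonic functions.** In this step, write $\theta,\phi,\tau$ for the smooth objects $\theta_\varepsilon,\phi_\varepsilon,\tau'$. Let $y:B_1\to\mathbb R^3$ be harmonic for $e^{2\phi}\theta^T\theta$, with boundary values $\ell(x)=\bar\theta x$. Thus
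$$\operatorname{div}(a\nabla y)=0,\qquad a=e^\phi\det\theta\,(\theta^T\theta)^{-1}.$$
Let $\bar a$ be the corresponding constant matrix for $\theta=\bar\theta$ and $\phi=0$. Testing with $y-\ell$ and using (10) gives
$$\int e^\phi|D(y-\ell)|^2\lesssim\int e^{-\phi}|a-\bar a|^2\lesssim\eta^2 .$$
Define $U$ by $Dy=e^\phi U\theta$ and put $W=U-I$. The last estimate and (10) give $\|W\|_1\lesssim\eta$.

For each row $v$ of $U$, the form $v_ae^\phi\theta^a$ is closed and coclosed. After cancelling powers of $e^\phi$, these two conditions read
$$dv_a\wedge\theta^a=-v_a\tau^a,\qquad \epsilon_{abc}\,dv_a\wedge\theta^b\wedge\theta^c=-2\epsilon_{abc}\,v_a\,\tau^b\wedge\theta^c .$$
This is an elliptic div–curl system whose leading coefficients depend only on $\theta$.

Let $\chi\in C_c^\infty(B_1)$ be a cutoff equal to $1$ on $B_{1/2}$. Put $N=\|\nabla(\chi^4W)\|_{3,1}$, so that $\|\chi^4W\|_\infty\lesssim N$. Lemma 1(a) gives
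$$N\lesssim\eta(1+N)+\|\chi^3W\|_4\lesssim\eta(1+N)+N^{3/4}\|W\|_1^{1/4}.$$
Hence $N\lesssim\eta$ for small $\eta$.

**Step 6: the chart.** Normalize $y(0)=0$ and let $\varepsilon\to0$ along a subsequence. The matrices $U$ converge weakly in $W^{1,3}(B_{1/2})$ and almost everywhere. The functions $\theta_\varepsilon$ and $e^{\phi_\varepsilon}$ converge in every $L^s$, $s<\infty$. We obtain a weakly $\hat g$-harmonic map $y$ on $B_{1/2}$ with
$$Dy=e^\phi U\theta,\qquad \|U-I\|_\infty+\|\nabla U\|_{3,1}\lesssim\eta .$$
In particular, $U$ is continuous. By (10), $\|Dy-\bar\theta\|_4\lesssim\eta$, so $|y-\ell|\lesssim\eta$. For small $\eta$, a linear homotopy to $\ell$ gives
$$\deg(y,B_{1/3},y(x))=1\qquad\text{for all }x\in B_{1/4}.$$

The map $y$ is quasiregular and nonconstant. By Reshetnyak's theorem [12, Ch. I], it is open and discrete, and its local index is at least $1$ at every point. The degree is the sum of the local indices, so $y$ is injective on $B_{1/4}$. Thus $y$ is admissible there.

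**Step 7: the metric in the chart.** Put $h=y_*\hat g$. Then $h^{-1}=(UU^T)\circ y^{-1}$, so $h\in C^0\cap W^{1,3}$. By Lemma 4 and (9),
$$P_h\in L^{3/2},\qquad R_h=0,\qquad y^*\mathrm C_h=\mathrm C_g,\qquad \mathrm C_h\in L^1.$$
So $\operatorname{curl}P_h\in L^1$ by (5), and Lemma 3(b) gives $P_h\in L^{3/2,1}$.

Changing variables in the weak equation for $y$ gives $\partial_a(\sqrt{\det h}\,h^{ab})=0$, that is, $h^{ab}\Gamma_{ab}^c=0$. The coordinate formula for the Ricci tensor, which holds by mollification, becomes
$$h^{ab}\partial_{ab}h=-2P_h+\partial h*\partial h.\tag{11}$$
Lemma 1(b) gives $h\in W^{2,3/2}$, and hence $\partial h\in L^{3,2}$. The right side of (11) is now in $L^{3/2,1}$. A second application of the lemma gives $h\in X$. ∎

**Proposition 7.** *In a normal chart, if $\mathrm C_h\in W^{l,p}$ with $l\ge0$ and $1<p<\infty$, then $h\in W^{l+3,p}$.*

*Proof.* Substitute the expression for $P_h$ from (11) into (5) and into $\partial_k(h^{ij}P_{ij})=0$. This gives
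$$\mathcal A(h)\,\partial^3h=(\mathrm C_h,0)+\partial h*\partial^2h+\partial h*\partial h*\partial h.\tag{12}$$
Up to a constant factor, the symbol sends a symmetric tensor $\sigma$ to
$$|\xi|_h^2\,\big(\xi_k\sigma_{ij}-\xi_j\sigma_{ik},\ \xi_kh^{ij}\sigma_{ij}\big).$$
It is injective: vanishing of the first entry forces $\sigma=t\,\xi\otimes\xi$, and vanishing of the second gives $t=0$. Together with $\partial_c(\partial_{ab}h)=\partial_a(\partial_{cb}h)$, equation (12) is thus a first-order elliptic system for $\partial^2h$.

Adjoin the equation $\nabla(\partial h\otimes\partial h)=\partial h*\partial^2h$. Then $u=(\partial^2h,\partial h\otimes\partial h)\in L^{3/2}$ solves an elliptic system $A\partial u+bu\in L^p$ with $\nabla A,b\in L^{3,1}$. Lemma 1(b) proves the case $l=0$, $p<3$.

In the remaining cases we know that $h\in W^{l+2,\tilde p}$. For $l=0$ this follows from the case just proved. For $l\ge1$ it follows by induction on $l$, since $\mathrm C_h\in W^{l-1,\tilde p}$. Differentiate (12) $l$ times. By (F4), all lower-order terms lie in $L^p$. Apply Lemma 1(b) with $b=0$. ∎

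## 5. Proof of Theorem A, parts 1–3

**Construction.** Take a locally finite cover by precompact normal charts $(V_j,y_j,h_j)$. By Lemmas 4 and 5, the transition maps are $C^1$ diffeomorphisms. Their derivatives lie in $Y$ whenever all the $h_j$ do, and in particular they lie in $X$. These charts make the topological space $M$ into a $C^1$ manifold $M'$.

Every $C^1$ manifold has a compatible smooth structure (Whitney; see [13, Ch. 2]). Homeomorphic smooth 3-manifolds are diffeomorphic (Moise and Munkres; see [14]). So there is a $C^1$ diffeomorphism $\Phi_0:M'\to M$.

Embed $M$ in some $\mathbb R^n$, with a smooth tubular retraction $\pi$. Let $\{\chi_j\}$ be a $C^1$ partition of unity on $M'$ subordinate to $\{V_j\}$. Put
$$\Phi=\pi\circ\sum_j\big[(\chi_j\Phi_0)\circ y_j^{-1}\big]_{\varepsilon_j}\circ y_j .$$
Diffeomorphisms are open in the strong $C^1$ topology [13, Ch. 2]. So for small $\varepsilon_j$, the map $\Phi:M'\to M$ is a $C^1$ diffeomorphism. Each $\Psi_i=\Phi\circ y_i^{-1}$ is locally a smooth function of finitely many transition maps.

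Using a smooth partition of unity $\{\tilde\chi_j\}$ on $M$ subordinate to $\{\Phi(V_j)\}$, define $h=\sum_j\tilde\chi_j\,\Psi_{j*}h_j$. Then, for every class $Y$,
$$\text{all }h_j\in Y\quad\Longrightarrow\quad\text{all }D\Psi_j\in Y\ \text{ and }\ h\in Y.\tag{13}$$
In particular, $h\in X$ and $\Phi$ is admissible.

The metrics $\Psi_{j*}h_j$ are conformal to one another. So on $\Phi(V_j)$, the metric $h$ is a multiple of $\Psi_{j*}h_j$ by a positive function in $X$. This gives $\Phi^*h=e^{2\phi}g$ with $\phi\in W^{1,3}$. By (6) and Lemma 4, $\Psi_j^*\mathrm C_h=\mathrm C_{h_j}$, and hence $\Phi^*\mathrm C_h=\mathrm C_g$.

**Part 1.** The "only if" direction follows from (F4). Conversely, let $\mathrm C_h\in W^{l,p}$. Then $\mathrm C_{h_j}\in L^p$, so $h_j\in W^{3,p}$ for all $j$ by Proposition 7.

Suppose all $h_j\in W^{m,p}$ with $m\ge3$. By (13) and (F3), $\mathrm C_{h_j}\in W^{\min(l,m),p}$. Hence $h_j\in W^{\min(l,m)+3,p}$. After finitely many steps all $h_j\in W^{l+3,p}$, and (13) gives $h\in W^{l+3,p}$.

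**Part 2.** Write $D\Phi=e^\psi A$ near a compact set $K$ in a coordinate chart. For $1<r<p$, Hölder's inequality and (F1) give
$$\int_{\Phi(K)}|\mathrm C_h|^r\lesssim\int_K|\mathrm C_g|^r\,e^{-3(r-1)\psi}<\infty .$$
Now apply part 1. If $\mathrm C_g=0$, then $\mathrm C_h=0$, so $h$ is smooth by part 1. It is locally conformally flat by Cotton's classical theorem.

**Part 3.** By (F4), we may replace $l$ by $\max(l,k-3)$. Since $g,h\in X$, Lemma 5 shows that $\Phi$ is a $C^1$ diffeomorphism of $M$. Therefore $\mathrm C_h\in L^q$ and $h\in W^{3,q}$.

Suppose $h\in W^{m,q}$ with $m\ge3$. Lemma 5 gives $D\Phi\in W^{\min(m,k),q}$. Since $l\le k$, (F3) gives $\mathrm C_h\in W^{\min(l,m),q}$. So $h\in W^{\min(l,m)+3,q}$ by part 1. Iterating, we reach $h\in W^{l+3,q}\subset W^{k,q}$. A final application of Lemma 5 gives $D\Phi,\phi\in W^{k,q}$. ∎

## 6. The Yamabe problem

**Proof of Theorem B.** Put
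$$E_h(u)=\int_M(8|du|^2+R_hu^2)\,dv_h,\qquad \lambda=\inf_{0\ne u\in W^{1,2}}\frac{E_h(u)}{\|u\|_6^2}.$$
Let $\lambda_*$ be the value of $\lambda$ for the round sphere. It suffices to find a minimizer in $W^{1,2}$, because its absolute value is then positive and lies in $Y$ by Lemma 2.

**Step 1: the case $\lambda<\lambda_*$.** This is the classical argument of Aubin and Brezis–Lieb. A minimizing sequence with $\|u_n\|_6=1$ is bounded in $W^{1,2}$, so we may assume $u_n\rightharpoonup u$. Since $R_h\in L^{3/2}$, we have $\int R_hu_n^2\to\int R_hu^2$. Aubin's inequality
$$(\lambda_*-\varepsilon)\|w\|_6^2\le8\|dw\|_2^2+c_\varepsilon\|w\|_2^2$$
holds for continuous metrics, by comparison with a uniformly close smooth metric. With $t=\|u\|_6^6$, the Brezis–Lieb lemma gives
$$\lambda\ge E_h(u)+\lambda_*(1-t)^{1/3}\ge\lambda t^{1/3}+\lambda_*(1-t)^{1/3}.$$
This forces $t=1$, so $u$ is a minimizer.

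From now on assume $\lambda\ge\lambda_*$. Then $E_h$ is coercive on $W^{1,2}$. We will show that $\mathrm C_h=0$.

**Step 2: a good point.** Let $B$ be a precompact coordinate ball. We claim that some $x_0\in B$ satisfies
$$\|\nabla^2h\|_{L^{3/2,1}(B_\rho(x_0))}=O(\rho^2).$$
Use the norm $\|F\|=\int_0^\infty|\{|F|>t\}|^{2/3}dt$. For disjoint balls $B_i\subset B$, Minkowski's inequality gives $\sum\|F1_{B_i}\|^{3/2}\le\|F1_B\|^{3/2}$. If the claim failed, then for every $K$ Vitali's theorem would cover almost all of $B$ by disjoint balls with $\|1_{B_i}\nabla^2h\|^{3/2}\ge K|B_i|$. This is impossible for large $K$.

By the Sobolev–Poincaré inequality, there are affine $\ell_\rho$ with
$$\|h-\ell_\rho\|_{L^\infty(B_\rho)}+\|\nabla(h-\ell_\rho)\|_{L^{3,1}(B_\rho)}=O(\rho^2).$$
The values at $x_0$ of $\ell_\rho$ and $\ell_{\rho/2}$ differ by $O(\rho^2)$, and their gradients differ by $O(\rho)$. So the same bound holds with a single affine $\ell$. In normal coordinates centered at $x_0$ for the smooth metric $\ell$, we get
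$$\|h-\delta\|_{L^\infty(B_\rho)}+\|\nabla h\|_{L^{3,1}(B_\rho)}+\|\nabla^2h\|_{L^{3/2,1}(B_\rho)}=O(\rho^2).\tag{14}$$

Fix this chart, write $r=|x|$, and let $\zeta$ be a cutoff in the chart that equals $1$ near $0$. For $\varepsilon\ge0$ put $u_\varepsilon=(\varepsilon^2+r^2)^{-1/2}$, so that $-8\Delta u_\varepsilon=24\varepsilon^2u_\varepsilon^5$ away from $0$. On $M\setminus\{0\}$ define
$$f_{h,\varepsilon}=L_h(\zeta u_\varepsilon)-24\varepsilon^2\zeta u_\varepsilon^5,\qquad f_h=f_{h,0}.$$
Near $0$, uniformly in $\varepsilon$,
$$|f_{h,\varepsilon}|\lesssim|h-\delta|\,r^{-3}+|\nabla h|\,r^{-2}+|R_h|\,r^{-1}.\tag{15}$$
By (14), this majorant has $L^{3/2,1}$ norm $O(\rho)$ on $B_{2\rho}\setminus B_\rho$. Summing over dyadic annuli, it also has norm $O(\rho)$ on $B_\rho$. Since $1/r\in L^{3,\infty}$, we may define
$$\mathcal J_h(w)=\int f_h\,(\zeta/r+2w)\,dv_h+E_h(w),\qquad \mu(h)=\min_{w\in W^{1,2}}\mathcal J_h(w).$$
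For smooth metrics, this is the variational description of the mass due to Hermann and Humbert [17].

**Step 3: $\mu(h)\ge0$.** We use test functions of Schoen's type, $\varphi_\varepsilon=\zeta u_\varepsilon+w$ with $w$ smooth. Put $I=\int_{\mathbb R^3}u_1^6$, so that $\lambda_*=24I^{2/3}$. Put $T_\varepsilon=\int\zeta u_\varepsilon^5w\,dv_h=O(\varepsilon^{-2})$.

We have $dv_h=(1+O(r^2))\,dx$ and $\int(r^2u_\varepsilon^6+u_\varepsilon^4)\,dx=O(\varepsilon^{-1})$. Using (15) and dominated convergence,
$$E_h(\varphi_\varepsilon)=\int L_h(\zeta u_\varepsilon)\,(\zeta u_\varepsilon+2w)\,dv_h+E_h(w)=\frac{24I}{\varepsilon}+48\varepsilon^2T_\varepsilon+\mathcal J_h(w)+o(1).$$
Also $\int\varphi_\varepsilon^6\,dv_h=I\varepsilon^{-3}+6T_\varepsilon+O(\varepsilon^{-1})$, and therefore
$$\lambda_*\|\varphi_\varepsilon\|_6^2=\frac{24I}{\varepsilon}+48\varepsilon^2T_\varepsilon+O(\varepsilon).$$
Since $\lambda\ge\lambda_*$, we get $\mathcal J_h(w)\ge0$. By density, $\mu(h)\ge0$.

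**Step 4: $\mu(h')\le0$ for every metric $h'\in X$ that satisfies (14) and has $E_{h'}$ coercive.**

First let $h'$ be smooth and equal to $\delta$ near $0$. The minimizer $v$ of $\mathcal J_{h'}$ solves $L_{h'}v=-f_{h'}$, while $L_{h'}(\zeta/r)=32\pi\delta_0+f_{h'}$. So $\zeta/r+v$ is the Green function, with constant term $v(0)$. Pairing the second equation with $v$ gives
$$\mu(h')=\int f_{h'}\,(\zeta/r+v)\,dv_{h'}=-32\pi v(0).$$
The positive mass theorem of Schoen and Yau [16] (see [15]) states that this constant term is nonnegative. Orientability is not needed: on the orientation cover, the lifted Green function is the sum of two positive Green functions.

For general $h'$, let $\beta_\rho$ be a standard cutoff supported in $B_{2\rho}$ and equal to $1$ on $B_\rho$. The metrics $h'_\rho=h'-\beta_\rho(h'-\delta)$ converge to $h'$ in $X$ and satisfy (14) uniformly. By (15), $f_{h'_\rho}\to f_{h'}$ in $L^{3/2,1}$.

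Each $h'_\rho$ is in turn a limit in $X$ of smooth metrics equal to $\delta$ on $B_{\rho/2}$, and the corresponding functions $f$ again converge in $L^{3/2,1}$. Under these convergences the constant, linear and quadratic parts of $\mathcal J$ converge in norm. So coercivity persists and $\mu$ converges. Thus $\mu(h')\le0$.

**Step 5: rigidity.** We adapt the variation argument of Schoen and Yau. Let $v$ minimize $\mathcal J_h$. By Lemma 2(b), $v\in X$. The function $G=\zeta/r+v$ solves $L_hG=0$ on $M\setminus\{0\}$ and is positive near $0$. Testing with $\min(G,0)$ and using coercivity gives $G\ge0$. Lemma 2(b) then gives $G>0$. So $\bar h=G^4h$ is a scalar-flat metric of class $X$ on $M\setminus\{0\}$.

Let $\sigma$ be a smooth symmetric tensor supported away from $0$, and put $h_t=h+t\sigma$. By Steps 3 and 4, $\mu(h_t)\le0=\mu(h)$ for small $|t|$. The functional $\mathcal J_{h_t}$ is a coercive quadratic polynomial whose coefficients depend smoothly on $t$. Hence $\mu(h_t)$ is differentiable, and
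$$0=\frac d{dt}\Big|_{t=0}\mu(h_t)=\frac d{dt}\Big|_{t=0}\mathcal J_{h_t}(v).$$
Since $h_t=h$ near $0$, integration by parts gives
$$\mathcal J_{h_t}(v)-\mathcal J_h(v)=\int_{M\setminus\{0\}} G\,L_{h_t}G\,dv_{h_t}=\int_{M\setminus\{0\}}R_{G^4h_t}\,dv_{G^4h_t}.$$
The first variation formula for total scalar curvature extends to $X$ metrics by smooth approximation. It yields
$$\int\langle\mathrm{Ric}_{\bar h},G^4\sigma\rangle_{\bar h}\,dv_{\bar h}=0 .$$
So $\bar h$ is Ricci flat, and (6) gives $\mathrm C_h=0$ on $M\setminus\{0\}$.

For a smooth test density $S$ as in (8), it follows that
$$|\langle\mathrm C_h,S\rangle|=|\langle\mathrm C_h,\beta_\rho S\rangle|\lesssim\|P_h\|_{L^{3/2}(B_{2\rho})}\,\|\nabla(\beta_\rho S)\|_3\longrightarrow0\qquad\text{as }\rho\to0.$$
Thus $\mathrm C_h=0$ on $M$.

By part 2 of Theorem A and Lemma 5, $h$ is equivalent to a smooth metric, through a conformal factor in $X$ and a $C^1$ diffeomorphism with derivative in $X$. Such an equivalence preserves the Yamabe quotient. The smooth metric has a minimizer by the theorem of Yamabe, Trudinger, Aubin and Schoen [15]. Hence so does $h$. ∎

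**Proof of Theorem A, part 4.** Apply Theorem B to the metric $h\in X$ constructed in §5, and replace $h$ by $u^4h$. The Cotton tensor is unchanged, and $\phi$ changes by $2\log u\circ\Phi\in W^{1,3}$. By Lemma 2(c), $u$ lies in every class $Y$ that contains the old metric, so part 1 still holds. Parts 2 and 3 were deduced from part 1, so they hold as well. ∎
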